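\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\osc}{osc}
\newcommand{\rme}{\mathrm{e}}
\numberwithin{equation}{section}

\begin{document}

\title[Phase diagram of the Potts model on a Cayley tree]
{A short proof of the uniqueness phase diagram for the Potts model on a
Cayley tree with external field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ferromagnetic $q$-state Potts model on the Cayley tree of
degree $k\ge2$, with a constant field acting on one spin value. Bogachev and
Rozikov found the region of the temperature--field plane in which this model
has more than one completely homogeneous splitting Gibbs measure. We give a
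short elementary proof of their theorem. The fixed-point equations are read as
a rule for dividing a given mass among the spin values, and the analysis of the
family of critical curves is replaced by one redistribution of that mass. In
the exceptional case $q=3$, their description was complete for $k\le4$ and
conjectural otherwise; a convexity inequality proves it for every $k$. We also
note that a classical contraction estimate gives all of their sufficient
conditions for uniqueness in an arbitrary field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

In the Potts model \cite{Potts}, every vertex of a graph carries one of $q$
spin values, and neighbours are rewarded for agreeing. On a regular tree, those
Gibbs measures that are Markov chains can be described by a recursion
\cite{Pr,Sp,Za}; see \cite[Chapter~12]{Ge} for the theory and \cite{Ro} for a
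survey of the Potts case. Such measures are called \emph{splitting Gibbs
measures} (SGM). An SGM is \emph{completely homogeneous} if all automorphisms
of the tree preserve it. Counting these measures amounts to counting the
positive solutions of an algebraic system.

In zero field the count was carried out by K\"ulske, Rozikov and Khakimov
\cite{KRK}. For a field acting on one spin value, a phase diagram was proposed
on physical grounds by Peruggi, di Liberto and Monroy \cite{PLM}, and the
uniqueness region was determined by Bogachev and Rozikov
\cite[Theorem~2.10]{BR}. The difficulty lies in the solutions that break the
symmetry between the other $q-1$ spin values. They form $q-2$ families, each
with its own critical curve. One has to show that the first curve lies above
the others, and then decide which of its points belong to the non-uniqueness
region.

The purpose of this paper is to do both directly. The proof is self-contained,
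treats zero and non-zero fields together, and needs no computer calculations.

\subsection{Set-up}

\subsubsection{The model}
Let $k\ge2$ and $q\ge2$ be integers. The Cayley tree $\mathbb{T}^k=(V,E)$ is
the infinite tree in which every vertex has $k+1$ neighbours. Having chosen a
root, write $V_n$ and $W_n$ for the ball and the sphere of radius $n$ around
it, and $S(x)$ for the set of children of $x$. A configuration
$\sigma\colon V\to\{1,\dots,q\}$ has formal energy
\[
H(\sigma)=-\sum_{\langle x,y\rangle\in E}\delta_{\sigma(x),\sigma(y)}
-\sum_{x\in V}\xi_{\sigma(x)}(x),
\]
where $\boldsymbol{\xi}(x)\in\mathbb{R}^q$ is the external field. The coupling
constant has been scaled to $1$. At inverse temperature $\beta\ge0$ we put
$\theta:=\rme^\beta$. A \emph{Gibbs measure} is a probability measure whose
conditional law on any finite set, given the spins outside, is proportional to
$\rme^{-\beta H}$, with only the terms involving that set retained in $H$.

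\subsubsection{The fixed-point system}
For the constant field $\boldsymbol{\xi}(x)\equiv(\alpha,0,\dots,0)$,
$\alpha\in\mathbb{R}$, set $\lambda_1:=\theta^\alpha$ and
$\lambda_2=\dots=\lambda_q:=1$. The completely homogeneous SGMs correspond
bijectively to the positive solutions of
\begin{equation}\label{eq:z}
z_i=1+\frac{(\theta-1)(\lambda_iz_i^k-1)}
{\theta+\sum_{j=1}^{q-1}\lambda_jz_j^k},\qquad i=1,\dots,q-1
\end{equation}
(see \cite[(12.12), (12.17)]{Ge} and \cite[Section~2.3.2]{BR}). Let
$\nu(\theta,\alpha)$ be the number of positive solutions. As in \cite{BR}, the
main theorem is a statement about this number, so the correspondence serves
only to interpret it.

\subsubsection{Layout}
Section~\ref{sec:2} states the results and relates them to the literature.
Section~\ref{sec:3} contains two lemmas on the function $s/(1+s)^k$, and the
main theorem is proved in Section~\ref{sec:4}. Section~\ref{sec:5}, on
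arbitrary fields, is independent of the main proof.

\section{Results}\label{sec:2}

\subsection{The phase diagram in a constant field}

We first recall the critical curves of \cite{BR}. Put
\[
\rho:=\frac{k+1}{k-1},\qquad b:=\frac{\theta\,(\theta+q-2)}{q-1},\qquad
f(x):=\frac1x\left(\frac{1+x}{b+x}\right)^k,
\]
and let $\theta_{\rm c}>1$ be the value of $\theta$ at which $b=\rho^2$. For
$\theta>\theta_{\rm c}$, the equation $(1+x)(b+x)=k(b-1)x$ has two positive
roots $x_-<x_+$ (see Section~\ref{sec:4.2}). Define
\[
\alpha_\pm(\theta):=-(k+1)+\log_\theta\frac{q-1}{f(x_\mp)}.
\]
For $q\ge3$ and $v>0$, let
\begin{gather*}
p(v):=v+v^2+\dots+v^{k-1},\qquad L(v):=(\theta-1)\,p(v)-v^k-(q-2),\\
K(v):=L(v)\left(\frac{p(v)+1}{p(v)+L(v)}\right)^k
\quad\text{on}\quad\mathscr{V}:=\{v>0\colon L(v)>0\}.
\end{gather*}
The set $\mathscr{V}$ is non-empty exactly when
\[
\theta>\theta_1:=1+\min_{v>0}\frac{v^k+q-2}{p(v)},
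\]
and in that case we put
$\alpha_1(\theta):=\log_\theta\max_{v\in\mathscr{V}}K(v)$. Finally, let
\[
\tilde\theta_1:=\frac{5-k+\sqrt{49k^2+62k+49}}{6\,(k-1)},
\]
and define the following sets of pairs $(\theta,\alpha)$:
\begin{align*}
A_q&:=\{\theta>\theta_{\rm c},\
\alpha_-(\theta)\le\alpha\le\alpha_+(\theta)\},\\
B_q&:=\begin{cases}
\varnothing,&q=2,\\
\{\theta>\theta_1,\ \alpha<\alpha_1(\theta)\}\cup
\{\theta>\tilde\theta_1,\ \alpha=\alpha_1(\theta)\},&q=3,\\
\{\theta>\theta_1,\ \alpha\le\alpha_1(\theta)\},&q\ge4.
\end{cases}
\end{align*}

\begin{theorem}\label{th:main}
Let $k\ge2$, $q\ge2$, $\theta\ge1$ and $\alpha\in\mathbb{R}$. Then
$\nu(\theta,\alpha)\ge2$ if $(\theta,\alpha)\in A_q\cup B_q$, and
$\nu(\theta,\alpha)=1$ otherwise.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.10]{BR}, where the ``otherwise'' part for $q=3$
is restricted to $k=2,3,4$. The remaining degrees are the subject of
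\cite[Conjecture~2.1]{BR}, which is settled by Lemma~\ref{lm:q=3} below. We do
not address the other conjecture of that section, that
$\nu(\theta,\alpha)\le2^q-1$.
\end{remark}

\subsection{Uniqueness in an arbitrary field}

The next statement concerns all Gibbs measures, homogeneous or not.

\begin{proposition}\label{pr:unique}
If $1\le\theta<\rho$, then for every $q\ge2$ and every field
$\boldsymbol{\xi}\colon V\to\mathbb{R}^q$ there is exactly one Gibbs measure.
\end{proposition}

\begin{remark}
This implies the three uniqueness theorems
\cite[Theorems 2.2, 2.3 and 2.5]{BR}, including the one for random fields. To
see this, put $\tau(\theta):=(\theta-1)/(\theta+1)$, so that $\tau(\rho)=1/k$.
For $q=2$, the three thresholds there equal $\rho$. For $q\ge3$, each solves an
equation $(q-2)\,\tau(\sqrt\theta\,)+\varphi=1/k$ with a term
$\varphi\ge\tau(\sqrt\theta\,)$. Since $2\tau(\sqrt\theta\,)>\tau(\theta)$ for
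$\theta>1$, each is smaller than $\rho$.
\end{remark}

\subsection{Comments on earlier work}

The closest work is \cite{BR}, to which the critical curves, the function $K$
and the constant $\tilde\theta_1$ are due. There, the ordering of the $q-2$
curves is obtained by making their index continuous and following the critical
points of rational functions as it varies (Lemmas 6.6--6.8, 6.10 and
Propositions 6.11, 6.12). The same analysis locates the maximum of $K$ for
$q\ge4$. Our Lemma~\ref{lm:exchange} takes the place of all of this. For $q=3$,
\cite[Appendix~B]{BR} computes $K''(1)$ and then examines one polynomial for
each $k\le4$, the last with the help of a computer plot.
Lemmas~\ref{lm:tangent} and~\ref{lm:q=3} replace those computations.

Several of our ingredients are standard. It is well known that a solution takes
at most two values on the spins not affected by the field; see \cite{KRK,BR}
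and the classification of fixed points by Dembo, Montanari, Sly and Sun
\cite{DMSS}. Expressing this through the level sets of a unimodal function is
also a familiar device, in particular in the mean-field model \cite{EW}, where
the function is $s\rme^{-s}$. The scalar equation in Section~\ref{sec:4.2} goes
back to \cite{Pr,Sp} and is analysed for the Potts model in \cite{DMS,BR}.
Proposition~\ref{pr:unique} is a routine application of Birkhoff's contraction
estimate \cite{Bi}, and no novelty is claimed for it. What appears to be new is
the exchange argument of Lemma~\ref{lm:exchange} and the use of convexity in
Lemma~\ref{lm:tangent}.

As a check, $k(\tilde\theta_1-1)\to18/7$ as $k\to\infty$. This is the inverse
temperature of the butterfly singularity in the three-state mean-field model
\cite{KM}.

\section{Auxiliary lemmas}\label{sec:3}

For $s,v>0$, set
\[
g(s):=\frac{s}{(1+s)^k},\qquad a(v):=\frac1{p(v)},\qquad
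c:=a(1)=\frac1{k-1}.
\]
The map $a$ is a decreasing bijection of $(0,\infty)$ onto itself. Since $g'(s)$
has the sign of $c-s$, the function $g$ increases strictly on $(0,c]$ and
decreases strictly on $[c,\infty)$.

\begin{lemma}\label{lm:level}
We have $a(1/v)=v^ka(v)$ and $g(a(1/v))=g(a(v))$. The non-empty level sets of
$g$ are the sets $\{a(v),a(1/v)\}$ with $v\ge1$.
\end{lemma}

\begin{proof}
The first identity follows from $p(v)=v^kp(1/v)$. As $p(v)+v^k=v\,(p(v)+1)$,
it gives $1+a(1/v)=v\,(1+a(v))$, and the second identity follows. The last
claim holds because $a$ is a bijection and $g$ takes each value at most once on
either side of $c$.
\end{proof}

The second lemma is needed only for $q=3$. It bounds the level of a pair of
points in terms of their sum.

\begin{lemma}\label{lm:tangent}
Let $\kappa:=3(k-1)/(4\rho)$ and $D:=a(v)+a(1/v)-2c$. For $v\ne1$ we have $D>0$
and
\[
\frac{g(a(v))}{g(c)}\ge1-\kappa D.
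\]
The difference between the two sides is $o(D)$ as $v\to1$.
\end{lemma}

\begin{proof}
Write $v=\rme^{2u}$ and $F_n:=\sinh(nu)/(nu)$. The geometric sum
$1+v+\dots+v^{n-1}$ equals $v^{(n-1)/2}\,nF_n/F_1$. Using this for $n=k-1$,
$k$ and $k+1$, and writing $p=p(v)$, we get
\begin{align}
\label{eq:level}
\frac{g(a(v))}{g(c)}&=\frac{p^{k-1}}{g(c)\,(1+p)^k}
=\frac{F_1}{F_{k-1}}\left(\frac{F_k}{F_{k-1}}\right)^{-k},\\
\label{eq:D}
D&=\frac{1+p+v^k}{p}-\rho=\rho\left(\frac{F_{k+1}}{F_{k-1}}-1\right).
\end{align}
Now $F_n=\sum_{j\ge0}u^{2j}(n^2)^j/(2j+1)!$ is a strictly increasing convex
function of $n^2$. In particular, $D>0$. Its graph lies below the line through
the points with $n=k-1$ and $n=k+1$ when $n=k$, and on or above that line when
$n=1$. By \eqref{eq:D}, the line is
$F_{k-1}\bigl(1+(n^2-(k-1)^2)\,D/(4k\rho)\bigr)$, so
\begin{equation}\label{eq:chord}
\frac{F_k}{F_{k-1}}\le1+\frac{2k-1}{4k\rho}\,D,\qquad
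\frac{F_1}{F_{k-1}}\ge1-\frac{k-2}{4\rho}\,D.
\end{equation}
We may assume that $\kappa D<1$, since the desired bound is trivial otherwise.
Substituting \eqref{eq:chord} into \eqref{eq:level} and using
$(1+x)^{-k}\ge1-kx$ for $x\ge0$, we obtain
\[
\frac{g(a(v))}{g(c)}\ge
\left(1-\frac{k-2}{4\rho}\,D\right)\left(1-\frac{2k-1}{4\rho}\,D\right)
\ge1-\kappa D.
\]
Finally, the terms $j=0,1$ of the series are affine in $n^2$. Hence both
inequalities in \eqref{eq:chord} are equalities up to $O(u^4)$ as $u\to0$,
whereas $D\sim\frac23k\rho u^2$. Thus \eqref{eq:level} equals
$1-\kappa D+o(D)$.
\end{proof}

\section{Analysis of the model with constant field}\label{sec:4}

For $\theta=1$, the only solution of \eqref{eq:z} is $(1,\dots,1)$, as
Theorem~\ref{th:main} asserts. From now on, let $t:=\theta-1>0$.

\subsection{A change of variables}

Put $z_q:=1$ and $N:=\sum_{j=1}^q\lambda_jz_j^k$. The formula
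$s_i:=t\lambda_iz_i^k/N$ maps the positive vectors $(z_1,\dots,z_{q-1})$
bijectively onto the positive vectors $(s_1,\dots,s_q)$ with sum $t$; the
inverse is given by $z_i^k=s_i/(\lambda_is_q)$. The right-hand side of
\eqref{eq:z} equals
\[
\frac{N+t\lambda_iz_i^k}{N+t}=\frac{1+s_i}{1+s_q}.
\]
Taking $k$-th powers, we see that the $i$-th equation says
$g(s_i)=\lambda_i\,g(s_q)$. Therefore, $\nu(\theta,\alpha)$ is the number of
positive solutions of
\begin{equation}\label{eq:s}
s_1+\dots+s_q=t,\qquad \theta^{-\alpha}g(s_1)=g(s_2)=\dots=g(s_q).
\end{equation}
Call a solution \emph{symmetric} if $s_2=\dots=s_q$, or equivalently
$z_2=\dots=z_q=1$, and \emph{asymmetric} otherwise. For $q=2$, all solutions
are symmetric.

\subsection{Symmetric solutions}\label{sec:4.2}

\begin{lemma}\label{lm:sym}
There is always a symmetric solution. There is more than one if and only if
$(\theta,\alpha)\in A_q$.
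\end{lemma}

\begin{proof}
When $z_2=\dots=z_q=1$, only the first equation of \eqref{eq:z} remains. With
$x:=\theta^{1+\alpha}z_1^k/(q-1)$ it reads $z_1=\theta\,(1+x)/(b+x)$, that is,
\begin{equation}\label{eq:f}
f(x)=(q-1)\,\theta^{-k-1-\alpha},\qquad x>0.
\end{equation}
Here $f(0+)=\infty$ and $f(\infty)=0$, so a solution exists. The derivative
$f'(x)$ has the sign of $k(b-1)-(1+x)(b+x)/x$. This expression is strictly
concave, tends to $-\infty$ at both ends of $(0,\infty)$, and has maximum value
\[
k(b-1)-(1+\sqrt b\,)^2=(k-1)(1+\sqrt b\,)(\sqrt b-\rho).
\]
If $\theta\le\theta_{\rm c}$, then $f$ is strictly decreasing. If
$\theta>\theta_{\rm c}$, then $f'$ has two zeros $x_-<x_+$, and $f$ increases
between them and decreases elsewhere. In the latter case, \eqref{eq:f} has more
than one solution exactly when its right-hand side lies in $[f(x_-),f(x_+)]$,
that is, when $\alpha_-(\theta)\le\alpha\le\alpha_+(\theta)$.
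\end{proof}

\subsection{Asymmetric solutions}

Let $q\ge3$. By Lemma~\ref{lm:level}, in an asymmetric solution some $m$ of the
numbers $s_2,\dots,s_q$ equal $a(1/v)$ and the rest equal $a(v)$, where $v>1$
and $1\le m\le q-2$. Their total mass is
\[
T_m(v):=m\,a(1/v)+(q-1-m)\,a(v),
\]
and $s_1=t-T_m(v)$. Hence \eqref{eq:s} reduces to
\begin{equation}\label{eq:K}
T_m(v)<t,\qquad \theta^\alpha=K_m(v):=\frac{g(t-T_m(v))}{g(a(v))}.
\end{equation}
Conversely, any positive $v\ne1$ satisfying \eqref{eq:K} gives an asymmetric
solution.

Since $t-T_1=L/p$, we have $\mathscr{V}=\{T_1<t\}$ and
$K_1=g(L/p)/g(1/p)=K$. Note that $T_1(v)\to\infty$ both as $v\to0$ and as
$v\to\infty$. Thus $\mathscr{V}$ is open, its closure in $(0,\infty)$ is
compact, and $K$ tends to $0$ at its boundary. In particular, the extrema
defining $\theta_1$ and $\alpha_1(\theta)$ are attained.

The key step is to keep $s_1$ fixed and redistribute the remaining mass so that
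only one of $s_2,\dots,s_q$ is large. This lowers their common level, and so
raises $K$.

\begin{lemma}[Exchange]\label{lm:exchange}
Let $T_m(v)<t$. Suppose that either
\begin{itemize}
\item[\rm(a)] $2\le m\le q-2$ and $v>1$, or
\item[\rm(b)] $m=1$, $v=1$ and $q\ge4$.
\end{itemize}
Then $K(w)>K_m(v)$ for some $w\in\mathscr{V}$ with $w>1$.
\end{lemma}

\begin{proof}
There is $v'\ge v$ with $T_1(v')<T_m(v)$. In case (a) take $v'=v$, since
$a(v)<a(1/v)$. In case (b) take $v'$ slightly larger than $1$, since
$T_1'(1)=(q-3)\,a'(1)<0$. As $T_1(\infty)=\infty$, we can choose $w>v'$ with
$T_1(w)=T_m(v)$. Then $K_1(w)$ and $K_m(v)$ have the same numerator in
\eqref{eq:K}, while $a(w)<a(v)\le c$ gives $g(a(w))<g(a(v))$.
\end{proof}

\begin{lemma}\label{lm:asym}
An asymmetric solution exists if and only if $\theta^\alpha\le K(v)$ for some
$v\in\mathscr{V}\setminus\{1\}$.
\end{lemma}

\begin{proof}
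Necessity follows from \eqref{eq:K}, directly if $m=1$ and by
Lemma~\ref{lm:exchange}(a) if $m\ge2$. For sufficiency, move $v$ away from $1$
until it first reaches the boundary of $\mathscr{V}$. On the way $K$ tends to
$0$, so it takes the value $\theta^\alpha$ at some point other than $1$.
\end{proof}

It remains to know whether $K$ attains its maximum away from $v=1$. For $q\ge4$
it does, by Lemma~\ref{lm:exchange}(b). For $q=3$, the answer depends on
$\theta$.

\begin{lemma}\label{lm:q=3}
Let $q=3$. Then $\theta_1=\rho<\tilde\theta_1$, and $1\in\mathscr{V}$ whenever
$\theta>\theta_1$. If $\theta_1<\theta\le\tilde\theta_1$, then $v=1$ is the only
maximum point of $K$. If $\theta>\tilde\theta_1$, it is not a maximum point.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lm:tangent}, $T_1(v)=2c+D$. Hence
$\theta_1=1+2c=\rho$. With $r:=\theta-\rho>0$, we have $t-T_1(v)=r-D$, so
$\mathscr{V}=\{D<r\}$ contains $1$, and \eqref{eq:K} gives
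\begin{equation}\label{eq:ratio}
\frac{K(1)}{K(v)}=\frac{g(a(v))}{g(c)}\left(1-\frac{D}{1+r}\right)^{k}
\left(1-\frac Dr\right)^{-1}.
\end{equation}
Put $M:=\kappa+k/(1+r)$. Clearing denominators, the condition $M\le1/r$ becomes
\[
3(k-1)^2r^2+(k-1)(7k+1)\,r-4(k+1)\le0.
\]
The only positive root of this quadratic is
\[
\frac{\sqrt{49k^2+62k+49}-7k-1}{6\,(k-1)}=\tilde\theta_1-\rho.
\]
Thus $\tilde\theta_1>\rho$, and $M\le1/r$ if and only if
$\theta\le\tilde\theta_1$.

Suppose that $M\le1/r$ and $v\in\mathscr{V}\setminus\{1\}$. Then $0<MD<1$. By
Lemma~\ref{lm:tangent} and Bernoulli's inequality, the product of the first two
factors in \eqref{eq:ratio} is at least
\[
(1-\kappa D)\left(1-\frac{kD}{1+r}\right)>1-MD\ge1-\frac Dr,
\]
so $K(1)>K(v)$. If instead $M>1/r$, then Lemma~\ref{lm:tangent} shows that
\eqref{eq:ratio} equals $1-(M-1/r)D+o(D)$ as $v\to1$. This is less than $1$ for
$v\ne1$ close to $1$.
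\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

By Lemma~\ref{lm:sym}, it suffices to show that, for $q\ge3$, an asymmetric
solution exists exactly when $(\theta,\alpha)\in B_q$. We apply the criterion
of Lemma~\ref{lm:asym}.

If $\theta\le\theta_1$, then $\mathscr{V}=\varnothing$ and the criterion fails.
Let $\theta>\theta_1$, so that $\max K=\theta^{\alpha_1(\theta)}$. For
$\alpha>\alpha_1(\theta)$ the criterion fails again. For
$\alpha<\alpha_1(\theta)$ it holds, because the non-empty open set
$\{K>\theta^\alpha\}$ contains a point other than $1$. For
$\alpha=\alpha_1(\theta)$, it holds exactly when $K$ has a maximum point other
than $1$. This is always so for $q\ge4$, by Lemma~\ref{lm:exchange}(b). For
$q=3$, it is so if and only if $\theta>\tilde\theta_1$, by Lemma~\ref{lm:q=3}.
\qed

\section{Proof of Proposition~\ref{pr:unique}}\label{sec:5}

Let $\tau:=(\theta-1)/(\theta+1)$, so that $k\tau<1$. For $h\in\mathbb{R}^q$,
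put
\[
\osc h:=\max_ih_i-\min_ih_i,\qquad
\varPsi_i(h):=\ln\sum_{l=1}^q\theta^{\delta_{il}}\rme^{h_l}.
\]
We first verify Birkhoff's estimate in this case:
\begin{equation}\label{eq:Birkhoff}
\osc\bigl(\varPsi(h)-\varPsi(h')\bigr)\le\tau\osc(h-h').
\end{equation}
The Jacobian of $\varPsi$ at $h$ is the stochastic matrix
$P_{il}=\theta^{\delta_{il}}\rme^{h_l-\varPsi_i(h)}$. Take two rows $i\ne j$,
labelled so that $h_i\ge h_j$. Then $\varPsi_i(h)\ge\varPsi_j(h)$, so
$P_{il}\le P_{jl}$ for all $l\ne i$. With $X:=\rme^{h_i}$ and
$Y:=\sum_{l\ne i}\rme^{h_l}$, the total variation distance between the two rows
is therefore
\[
P_{ii}-P_{ji}\le\frac{\theta X}{\theta X+Y}-\frac{X}{X+\theta Y}
=\frac{(\theta^2-1)\,XY}{(\theta X+Y)(X+\theta Y)}\le\tau.
\]
Hence $\osc(Pd)\le\tau\osc d$ for every $d\in\mathbb{R}^q$. Integration along
the segment from $h'$ to $h$ gives \eqref{eq:Birkhoff}.

Now consider the Gibbs distribution on $V_n$ with boundary condition $\omega$.
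For a non-root vertex $x\in V_n$, let $\exp h^\omega_i(x)$ be the total weight
of the configurations on $x$ and its descendants in $V_n$ that have
$\sigma(x)=i$, including the fields and the edges to $W_{n+1}$. For two boundary
conditions $\omega,\omega'$, set
$\varDelta(x):=\osc\bigl(h^\omega(x)-h^{\omega'}(x)\bigr)$. On $W_n$ we have
$\varDelta(x)\le2k\beta$. At the other non-root vertices,
\[
h^\omega(x)=\beta\boldsymbol{\xi}(x)+\sum_{y\in S(x)}\varPsi(h^\omega(y)).
\]
The field cancels in the difference, so \eqref{eq:Birkhoff} gives
$\varDelta(x)\le2k\beta\,(k\tau)^{n-\ell}$ for $x\in W_\ell$, $1\le\ell\le n$.

Up to normalization, the marginal on $V_\ell$ depends on $\omega$ only through
the factor $\exp\sum_{x\in W_\ell}h^\omega_{\sigma(x)}(x)$. The marginals for
$\omega$ and $\omega'$ thus differ by a factor of at most
$\exp\{2k\beta\,|W_\ell|\,(k\tau)^{n-\ell}\}$, which tends to $1$ as
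$n\to\infty$. The marginal of any Gibbs measure on $V_\ell$ is an average of
these, so any two Gibbs measures agree on every $V_\ell$ and hence coincide. A
Gibbs measure exists by compactness. \qed

\begin{thebibliography}{99}

\bibitem{Bi}
Birkhoff, G. Extensions of Jentzsch's theorem. \emph{Trans.\ Amer.\ Math.\
Soc.} {\bf 85} (1957), 219--227.

\bibitem{BR}
Bogachev, L.V.\ and Rozikov, U.A. On the uniqueness of Gibbs measure in the
Potts model on a Cayley tree with external field. \emph{J.~Stat.\ Mech.\ Theory
Exp.} (2019), 073205. (Statement numbers refer to arXiv:1903.11440.)

\bibitem{DMSS}
Dembo, A., Montanari, A., Sly, A.\ and Sun, N. The replica symmetric solution
for Potts models on $d$-regular graphs. \emph{Comm.\ Math.\ Phys.} {\bf 327}
(2014), 551--575. (arXiv:1207.5500)

\bibitem{DMS}
Dembo, A., Montanari, A.\ and Sun, N. Factor models on locally tree-like
graphs. \emph{Ann.\ Probab.} {\bf 41} (2013), 4162--4213. (arXiv:1110.4821)

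\bibitem{EW}
Ellis, R.S.\ and Wang, K. Limit theorems for the empirical vector of the
Curie--Weiss--Potts model. \emph{Stochastic Process.\ Appl.} {\bf 35} (1990),
59--79.

\bibitem{Ge}
Georgii, H.-O. \emph{Gibbs Measures and Phase Transitions}, 2nd ed.
De Gruyter, Berlin, 2011.

\bibitem{KM}
K\"ulske, C.\ and Mei{\ss}ner, D. Stable and metastable phases for the
Curie--Weiss--Potts model in vector-valued fields via singularity theory.
arXiv:2005.01405 (2020).

\bibitem{KRK}
K\"ulske, C., Rozikov, U.A.\ and Khakimov, R.M. Description of the
translation-invariant splitting Gibbs measures for the Potts model on a Cayley
tree. \emph{J.~Stat.\ Phys.} {\bf 156} (2014), 189--200.

\bibitem{PLM}
Peruggi, F., di Liberto, F.\ and Monroy, G. Phase diagrams of the $q$-state
Potts model on Bethe lattices. \emph{Phys.~A} {\bf 141} (1987), 151--186.

\bibitem{Potts}
Potts, R.B. Some generalized order-disorder transformations. \emph{Proc.\
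Cambridge Philos.\ Soc.} {\bf 48} (1952), 106--109.

\bibitem{Pr}
Preston, C.J. \emph{Gibbs States on Countable Sets}. Cambridge University
Press, London, 1974.

\bibitem{Ro}
Rozikov, U.A. Gibbs measures of Potts model on Cayley trees: a survey and
applications. arXiv:2103.07391 (2021).

\bibitem{Sp}
Spitzer, F. Markov random fields on an infinite tree. \emph{Ann.\ Probab.}
{\bf 3} (1975), 387--398.

\bibitem{Za}
Zachary, S. Countable state space Markov random fields and Markov chains on
trees. \emph{Ann.\ Probab.} {\bf 11} (1983), 894--903.

\end{thebibliography}
\end{document}
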